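\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\P{\mathsf{P}}
\def\Q{\mathsf{Q}}
\def\H{\mathcal{H}}
\def\A{\mathcal{A}}
\def\cS{\mathcal{S}}
\def\cP{\mathcal{P}}
\def\Z{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\W{W_{1+\infty}}
\def\WZ{W_\ell^{\mathbb{Z}}}
\def\id{\mathrm{id}}
\def\e{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}

\title{Integral W-algebras from Heisenberg categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
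Over any commutative ring and at any central charge, the trace of the Heisenberg category is shown to be an explicit form of a central quotient of $\W$. We compute its center in characteristic $p$ and decide when it acts faithfully or irreducibly on the center of the category. We also compute the trace for every symmetric Frobenius algebra over every commutative ring.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Over the complex numbers, the Grothendieck groups and the traces of the symmetric groups both assemble into the ring of symmetric functions. Over the integers they differ. The characters span the lattice of Schur functions, whereas the traces $\Tr(A)=A/[A,A]$ give the lattice of power sums:
$$\bigoplus_{n\ge0}\Tr(\Z[S_n])\cong\Z[p_1,p_2,\dots].$$
The trace commutes with change of scalars, so one computation over $\Z$ accounts for every characteristic.

Induction and restriction between symmetric groups are governed by Khovanov's Heisenberg category \cite{K}. It belongs to a family $\H_\ell$, $\ell\in\Z$, of monoidal categories defined over $\Z$ \cite{MS,B}. Cautis, Lauda, Licata and Sussan \cite{CLLS} proved that over $\mathbb C$ the trace of Khovanov's category is $\W/(C-1,w_{0,0})$, and that it acts faithfully and irreducibly on the center of the category. Over a field of characteristic zero, Reeks and Savage \cite{RS} determined the trace as a vector space for all central charges and all symmetric Frobenius superalgebras, and conjectured its multiplication. The quantum analogue at all central charges is treated in \cite{MoS}.

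This paper removes the assumption on the ground ring. There are two obstacles. Fock space is no longer faithful modulo $p$, and differential operators with integer coefficients generate the wrong lattice in $\W$.

The right lattice is the following. Let $W_\ell=\W/(C-\ell)$, taken over $\QQ$. It is generated by elements $w(X)$, where $X$ is a polynomial in $t^{\pm1}$ and $D=t\partial_t$. It has an anti-involution $*$ which inverts $t$ and fixes $D$. Expand the group commutators
$$g_+=(u-D)(1-zt)(u-D)^{-1}(1-zt)^{-1},\qquad g_0=t(u-D)t^{-1}(u-D)^{-1}$$
in $z$ and $u^{-1}$, and put
$$E_+=\exp w(\log g_+),\qquad E_0=\exp w(\log g_0),\qquad E_-(z,u)=E_+(z^{-1},u)^*.$$
Let $\WZ$ be the subring generated by the coefficients of these series, which we name by
\begin{equation}\label{eq:E}
E_\pm=1+\sum_{\pm n>0,\ r\ge0}e_{n,r}z^nu^{-r-1},\qquad E_0=1+\sum_{r\ge0}e_{0,r}u^{-r-1}.
\end{equation}
On the diagrammatic side, $h_{n,r}$ denotes a curve with $r$ dots winding $n$ times around the annulus, or a dotted bubble if $n=0$ (see Section \ref{sec:conv}). We write $\H_\ell^R=R\otimes\H_\ell$.

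\begin{theorem}\label{thm:main}
Let $\ell\in\Z$ and let $R$ be a commutative ring.
\begin{enumerate}
\item There is an algebra isomorphism $\Tr(\H_\ell^R)\cong R\otimes\WZ$ with $h_{n,r}\mapsto e_{n,r}$. The ordered monomials in these elements form an $R$-basis.
\item An element of $W_\ell$ lies in $\WZ$ if and only if its normally ordered expansion in free bosons (Section \ref{sec:free}) has integer coefficients.
\item The action of $\Tr(\H_\ell^R)$ on the center $Z(\H_\ell^R)$ is faithful if and only if $R$ has no $\Z$-torsion.
\item If $R$ is a field and $d\in R$, then $Z(\H_\ell^R)/(h_{0,0}-d)$ is irreducible if and only if $R$ has characteristic zero and either $\ell\ne0$ or $d\notin\Z$.
\end{enumerate}
\end{theorem}

The isomorphism of \cite{CLLS} is the case $R=\mathbb C$, $\ell=1$, $h_{0,0}=0$. Over $\QQ$, part (1) gives an isomorphism of the kind predicted in \cite{RS}; the point here is the integral statement. The first generator that shows the new lattice is
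$$e_{2,1}=w(t^2D)+\tfrac12\big(w(t^2)+w(t)^2\big).$$
By part (2), $w(t^2D)$ itself does not lie in $\WZ$.

In characteristic $p$ the trace acquires a large center, which part (2) allows us to find.

\begin{theorem}\label{thm:center}
Let $R$ be a field of characteristic $p>0$. The center of the algebra $\Tr(\H_\ell^R)$ is the polynomial ring on the elements $\zeta_{n,r}$, $n\in\Z$, $r\ge0$, of Section \ref{sec:p}. The trace is free over its center. A basis is given by the ordered monomials in the $h_{n,r}$ with $(n,r)\notin p\Z^2$ in which all exponents are less than $p$.
\end{theorem}

The description by free bosons also makes sense when the strands are labelled by a Frobenius algebra $F$. It produces an algebra $W_\ell(F)$, defined in Section \ref{sec:frob}.

\begin{theorem}\label{thm:frob}
Let $F$ be a symmetric Frobenius algebra, free of finite rank over a commutative ring $R$, and let $\ell\in\Z$. The trace of the Frobenius Heisenberg category $\H_\ell(F)$ is isomorphic as an algebra to $W_\ell(F)$, and
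$$\gr W_\ell(F)\cong\Sym_R\Big(\bigoplus_{n\in\Z,\ r\ge0}F/[F,F]\Big).$$
\end{theorem}

No flatness of $F/[F,F]$ is assumed.

The proofs rest on the fact that $E_+$, $E_0$ and $E_-$ are the triangular factors of a free boson field (Proposition \ref{prop:factor}). Closely related formulas are Negu\c{t}'s Gauss decomposition of deformed W-currents \cite{N}, the Lax operator of Nazarov and Sklyanin \cite{NS}, and Moll's use of Wiener--Hopf factorization for that operator \cite{M}. As in \cite{RS}, we detect elements of the trace by their action on the center. We compare this action with Fock space through a Whittaker vector, of the kind appearing in \cite{SV}. For $\ell=1$ the link between bubbles and functions on partitions is in \cite{KLM}. Theorem \ref{thm:center} is modelled on the description of the center of a modular Yangian by Brundan and Topley \cite{BT}.

\subsection{Further directions}
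Theorem \ref{thm:frob} does not cover superalgebras or nonsymmetric Frobenius algebras, and we do not compare $W_\ell(F)$ with the presentation proposed in \cite{RS}. It would also be interesting to classify the simple modules of the trace in characteristic $p$ over the points of its center.

\subsection{Outline}
Section \ref{sec:H} recalls the categories $\H_\ell$. Section \ref{sec:W} studies $\WZ$ and proves Theorem \ref{thm:main}(2). Section \ref{sec:Tr} contains the rest of Theorem \ref{thm:main} and Theorem \ref{thm:center}. Section \ref{sec:frob} proves Theorem \ref{thm:frob}.

\section{The Heisenberg category $\H_\ell$}\label{sec:H}

\subsection{Definition}
Let $\H_\ell$ be the category $\mathcal{H}eis_{-\ell}$ of \cite[Definition 1.1]{B}, with ground ring $\Z$. It is generated as a linear monoidal category by objects $\P$ (an upward strand) and $\Q$ (a downward strand), a dot $x\in\End(\P)$, a crossing $T\in\End(\P\P)$, and a cup $\id\to\Q\P$ and a cap $\P\Q\to\id$ forming an adjunction.

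We number strands from the left. The dots $x_i$ and crossings $T_i$ on $\P^n$ satisfy the relations of the degenerate affine Hecke algebra $DH_n$. Thus the $T_i$ satisfy the Coxeter relations of $S_n$, and
\begin{equation}\label{eq:hecke}
T_ix_i=x_{i+1}T_i+1,\qquad x_iT_i=T_ix_{i+1}+1.
\end{equation}
The last relation says that the sideways crossing, together with the cups or caps carrying fewer than $|\ell|$ dots, is an isomorphism
\begin{equation}\label{eq:inv}
\P\Q\oplus\id^{\oplus\ell}\cong\Q\P\quad(\ell\ge0),\qquad \P\Q\cong\Q\P\oplus\id^{\oplus(-\ell)}\quad(\ell\le0).
\end{equation}

\subsection{Bubbles}
Let $\tilde c_r$ and $c_r$ be the counterclockwise and clockwise bubbles with $r$ dots, extended to $r<0$ as in \cite{B}. Put
$$G(u)=\sum_{r\in\Z}\tilde c_ru^{-r-1},\qquad \eta_b(u)=1-(u-b)^{-2}.$$

\begin{proposition}\cite[Theorems 1.2, 1.3 and 1.6]{B}\label{prop:B}
\begin{enumerate}
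\item The category $\H_\ell$ is strictly pivotal. Its duality $*$ rotates diagrams by a half turn.
\item The leading term of $G(u)$ is $u^{-\ell}$, and $G(u)^{-1}=-\sum_rc_ru^{-r-1}$.
\item We have $1_\P\otimes G(u)=G(u)\otimes\eta_x(u)$ and $1_\Q\otimes G(u)=G(u)\otimes\eta_x(u)^{-1}$, where $x$ is the dot on the strand.
\item The center $Z(\H_\ell)=\End(\id)$ is the polynomial ring $\Z[\tilde c_\ell,\tilde c_{\ell+1},\dots]$. Each morphism space is a free right module over it. A basis is obtained by choosing a reduced diagram for each matching of the endpoints and placing any number of dots at a fixed point of each strand.
\end{enumerate}
\end{proposition}

Khovanov's category is the additive Karoubi envelope of $\H_1/(\tilde c_1)$. Passing to this envelope does not change the trace.

\section{The algebra $\W$ and its integral form}\label{sec:W}

\subsection{Generators}
Let $\mathcal D$ be the $\QQ$-algebra generated by $t^{\pm1}$ and $D$ with $Dt=t(D+1)$. We say that $t^nf(D)$ has rank $n$. The algebra $W_\ell$ has generators $w(X)$, linear in $X\in\mathcal D$, and relations
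$$[w(X),w(Y)]=w([X,Y])+\ell\,\chi(X,Y).$$
The form $\chi$ is antisymmetric, vanishes unless the ranks add up to zero, and satisfies
$$\chi\big(g(D)t^{-n},t^nf(D)\big)=\sum_{-n<j\le0}f(j)g(j)\qquad(n\ge0).$$
The generator $w_{n,r}$ of \cite{CLLS} is our $w(t^{-n}(-D)^r)$.

Filter $W_\ell$ by giving $w(t^nD^r)$ degree $r+1$. A commutator lowers the degree by at least two. By the PBW theorem, $\gr W_\ell$ is the polynomial ring on the symbols of the $w(t^nD^r)$. Order the pairs $(n,r)$ so that those with $n>0$ come first, then those with $n<0$, then those with $n=0$.

\begin{lemma}\label{lem:Qbasis}
The element $e_{n,r}$ has degree $r+1$, and the ordered monomials in the $e_{n,r}$ form a $\QQ$-basis of $W_\ell$ compatible with the filtration. Moreover $e_{n,0}=w(t^n)$, $e_{1,r}=w(tD^r)$ and $e_{-1,r}=w(D^rt^{-1})$.
\end{lemma}

\begin{proof}
We have $g_+=1+\sum_{n\ge1}z^nt(u-D)^{-1}t^{n-1}$ and $g_0=1+(u-D)^{-1}$, which gives the last assertion. The coefficient of $z^nu^{-r-1}$ in the logarithm is $t^nD^r$ plus terms of lower order in $D$. So the symbol of $e_{n,r}$ is that of $w(t^nD^r)$ plus a polynomial in symbols of smaller degree.
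\end{proof}

Put $\Lambda(z)=\exp w(\log(1-zt))$ and $\Theta=\exp w(\log(1-D/u))$. Let $\theta$ be conjugation by $\Theta$, so that $\theta(w(X))=w((u-D)X(u-D)^{-1})$. The cocycle vanishes on operators of positive rank, so the Campbell--Hausdorff formula gives
\begin{equation}\label{eq:comm}
E_+=\theta(\Lambda(z))\,\Lambda(z)^{-1}.
\end{equation}

\subsection{Free fields}\label{sec:free}
Let $a_n$, $n\in\Z$, be commuting variables of degree $1$ and rank $n$, and put $a(z)=\sum_na_nz^n$. Let $\cS$ be the ring of possibly infinite $\Z$-linear combinations of monomials in which only finitely many degrees and ranks occur.

For $n>0$ let $a_n$, $a_{-n}$ and $a_0$ act on $\QQ[s][p_1,p_2,\dots]$ as $p_n$, $n\,\partial/\partial p_n$ and $s$. Let a monomial act in normal order, with the derivatives applied first. Distinct elements of $\cS$ give distinct operators. With $\partial_n=\partial/\partial a_n$, composition is given by Wick's formula
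\begin{equation}\label{eq:wick}
X\circ Y=\sum_{m_1,m_2,\ldots\ge0}\Big(\prod_{n>0}(n\partial_{-n})^{m_n}X\Big)\Big(\prod_{n>0}\frac{\partial_n^{m_n}}{m_n!}Y\Big).
\end{equation}
Each monomial receives finitely many contributions, and they are integers. We write $\A$ for $\cS$ with this product. Then $\gr\A=\cS$ and $[a_{-j},X]=j\partial_jX$ for all $j\in\Z$.

The algebra $W_1$ acts on the semi-infinite wedge space of $\QQ[t^{\pm1}]$. This space has a basis $t^{s+\lambda_1}\wedge t^{s+\lambda_2-1}\wedge\cdots$ indexed by $s\in\Z$ and partitions $\lambda$. The element $w(tf(D))$ adds a box of content $c$ with coefficient $f(s+c)$, and $*$ acts as transposition.

We recall the boson--fermion correspondence \cite[Lectures 5 and 6]{KR}; see also \cite{LT}. For each $s$ it identifies the wedges with the Schur functions, so that $w(t^n)$ acts as $a_n$. If $\mathsf S$ raises every exponent by one, then
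\begin{gather}
\Psi(z):=\sum_jz^j\,t^j\wedge(-)=\Lambda(z)^{-1}\,z^{a_0}\mathsf S\,\Lambda(z^{-1})^*,\label{eq:fermion}\\
1+(q-1)\sum_nz^nw(t^nq^{D-1})=q^{a_0}:\!\exp\sum_{n\ne0}\frac{1-q^{-n}}{n}a_nz^n\!:\ .\label{eq:vertex}
\end{gather}
Expanding \eqref{eq:vertex} at $q=1$ defines a homomorphism $\phi\colon W_1\to\QQ\otimes\A$. For $r\ge1$ put
$$b_{n,r}=r\,w\big(t^n(D-1)(D-2)\cdots(D-r+1)\big).$$

\begin{lemma}\label{lem:b}
The element $\phi(b_{n,r})$ lies in $\A$, and its part of top degree is the coefficient $[z^n]a(z)^r$. If a prime $p$ divides $n$ and $r-1$, then $\phi(b_{n,r})$ is central in $\A/p\A$.
\end{lemma}

\begin{proof}
Put $q=1+v$ and $b_{n,0}=\delta_{n,0}$, and omit $\phi$. The left side of \eqref{eq:vertex} is $\sum b_{n,r}z^nv^r/r!$. The right side is $\exp\sum_{j\ge1}\beta_jv^j/j!$, where
$$\beta_j=\sum_n(-n-1)(-n-2)\cdots(-n-j+1)\,a_nz^n,\qquad\beta_1=a(z).$$
The first assertion follows because Bell polynomials have integer coefficients.

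The operator $m\partial_{-m}$ multiplies the right side of \eqref{eq:vertex} by $z^{-m}(q^m-1)$. Hence
$$m\partial_{-m}b_{n,r}=\sum_{j=1}^r r(r-1)\cdots(r-j+1)\binom mj\,b_{n+m,r-j}.$$
Call $X$ inert if $m\partial_{-m}X\equiv0\pmod p$ for all $m$. Modulo $p$, an inert element is central by \eqref{eq:wick}, and all its monomials have rank divisible by $p$. The formula shows that $b_{n',r'}$ is inert when $p\mid r'$, so it vanishes modulo $p$ if in addition $p\nmid n'$. If $p$ divides $n$ and $r-1$, we get $m\partial_{-m}b_{n,r}\equiv m\,b_{n+m,r-1}\equiv0$.
\end{proof}

For general $\ell$, fix any signs $\e_1=1,\e_2,\dots,\e_k$ with sum $\ell$. Define $\cS_\e$ like $\cS$, using $k$ sets of variables $a^{(i)}_n$ and allowing finitely many ranks in each set. Let $\A_\e$ be $\cS_\e$ with the product \eqref{eq:wick} in the sets with $\e_i=1$ and the opposite product in the others. The \emph{expansion in free bosons} is the homomorphism
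$$\phi_\e\colon W_\ell\to\QQ\otimes\A_\e,\qquad w(X)\mapsto\sum_i\e_i\,\phi(w(X))^{(i)}.$$
With $\partial_j=\sum_i\partial/\partial a_j^{(i)}$ and $\bullet\in\{+,0,-\}$, we have
\begin{equation}\label{eq:phie}
[\phi_\e(w(t^{-j})),X]=j\partial_jX,\qquad \phi_\e(E_\bullet)=\prod_i\big(\phi(E_\bullet)^{(i)}\big)^{\e_i}.
\end{equation}

\subsection{Factorization of the free field}

\begin{proposition}\label{prop:factor}
As operators on the wedge space,
\begin{equation}\label{eq:factor}
E_+^{-1}E_0^{-1}E_-^{-1}=1-a(z)/u.
\end{equation}
The element $\phi(e_{n,r})$ lies in $\A$ and has degree at most $r+1$. The parts of degree $r+1$ satisfy \eqref{eq:factor} for the commutative product.
\end{proposition}

\begin{proof}
On a fixed vector, the coefficient of each power of $u$ below is a Laurent series in $z$, so the products make sense. Write $\Lambda=\Lambda(z)$ and $\Lambda'=\Lambda(z^{-1})^*$. Conjugation by $\Theta$ multiplies $t^j\wedge(-)$ by $1-j/u$. By \eqref{eq:fermion},
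\begin{equation}\label{eq:first}
\Theta\Psi(z)\Theta^{-1}=(1-u^{-1}z\partial_z)\Psi(z)=\Lambda^{-1}\big(1-a(z)/u\big)z^{a_0}\mathsf S\Lambda'.
\end{equation}

Now conjugate the factors of \eqref{eq:fermion} one at a time. First, $\theta(\Lambda^{-1})=\Lambda^{-1}E_+^{-1}$ by \eqref{eq:comm}. Second, $\Theta\mathsf S\Theta^{-1}\mathsf S^{-1}=E_0^{-1}$. Indeed both operators are diagonal, both fix $t^0\wedge t^{-1}\wedge\cdots$, and inserting $t^j$ multiplies both eigenvalues by $(u-j)/(u-j+1)$. Third, put $y=z^{-1}t^{-1}$. Then $\theta(\Lambda')=\exp w(\log g')\Lambda'$ with $g'=(u-D)(1-y)(u-D)^{-1}(1-y)^{-1}$, and
$$tg't^{-1}=1-(u-D)^{-1}y(1-y)^{-1}=\big(g_+(z^{-1},u)^*\big)^{-1}.$$
Since $\mathsf Sw(X)\mathsf S^{-1}=w(tXt^{-1})$ in nonzero rank, this says that $\mathsf S\theta(\Lambda')=E_-^{-1}\mathsf S\Lambda'$. Altogether
$$\Theta\Psi(z)\Theta^{-1}=\Lambda^{-1}E_+^{-1}E_0^{-1}E_-^{-1}z^{a_0}\mathsf S\Lambda'.$$
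Comparing with \eqref{eq:first} gives \eqref{eq:factor}.

Let $L_r$, $K_r$, $U_r$ be the coefficients of $u^{-r}$ in $E_+^{-1}$, $E_0^{-1}$, $E_-^{-1}$. For $r\ge1$ they involve positive, zero and negative powers of $z$ respectively. So they are determined by the recursion
\begin{equation}\label{eq:rec}
L_r+K_r+U_r=-\delta_{r,1}a(z)-\sum_{\substack{i+j+m=r\\ i,j,m<r}}L_iK_jU_m.
\end{equation}
The coefficient of $z^n$ on the right is an infinite sum. In a term that uses the coefficient of $z^{-N}$ in $U_m$, the variables of negative index in every monomial have total rank at most $-N$. So each monomial occurs in finitely many terms. By induction on $r$, all coefficients lie in $\A$ and have degree at most $r$, and their parts of degree $r$ satisfy \eqref{eq:rec} in $\cS$. Inverting the three series finishes the proof.
\end{proof}

\subsection{The integral form}
Let $\cP=\Z[y_{n,r}: n\in\Z,\ r\ge0]$ with $\deg y_{n,r}=r+1$. Form series $Y_\bullet$ from the $y_{n,r}$ as in \eqref{eq:E}. By Proposition \ref{prop:factor} and \eqref{eq:phie}, $\phi_\e(e_{n,r})$ lies in $\A_\e$ and has degree at most $r+1$. Let $\bar\phi\colon\cP\to\cS_\e$ be the ring homomorphism sending $y_{n,r}$ to the part of degree $r+1$. Then
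\begin{equation}\label{eq:log}
\sum_\bullet\log\bar\phi(Y_\bullet)=\sum_{r\ge1}\frac{q_r(z)}{r\,u^r},\qquad\text{where } q_r(z)=\sum_i\e_i\,a^{(i)}(z)^r.
\end{equation}

\begin{lemma}\label{lem:section}
Let $\cP_N=\Z[y_{n,r}:|n|\le N,\ r<N]$. There is a Laurent polynomial $\alpha(z)\in\cP_N[z^{\pm1}]$ such that the substitution $a^{(1)}(z)=\alpha(z)$, $a^{(i)}(z)=0$ for $i>1$, is a left inverse of $\bar\phi$ on $\cP_N$.
\end{lemma}

\begin{proof}
Take new variables $v_{n,r}$ with the same range of indices. Let the $M_{n,r}$ be distinct positive powers of a large integer, and put
$$\alpha(z)=\sum_{|n|\le N}v_{n,0}z^n+\sum_{|n|\le N,\ 1\le r<N}\big(z^{M_{n,r}}+v_{n,r}z^{\,n-rM_{n,r}}\big).$$
Consider a product of at most $N$ terms of $\alpha$ whose exponent lies in $[-N,N]$. It must use $z^{M_{n,r}}$ exactly $r$ times as often as it uses $v_{n,r}$. Hence $[z^n]\alpha(z)^{r+1}$ equals $(r+1)v_{n,r}$ plus a polynomial in the $v_{n',r'}$ with $r'<r$.

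By \eqref{eq:log}, the value of $\bar\phi(y_{n,r})$ at $\alpha$ is $v_{n,r}$ plus a polynomial in the $v_{n',r'}$ with $r'<r$. Its coefficients are integers, because $\bar\phi(y_{n,r})\in\cS_\e$. This triangular change of variables can be inverted over $\Z$.
\end{proof}

\begin{proposition}\label{prop:sat}
The map $\phi_\e$ is injective, and $\WZ=\phi_\e^{-1}(\A_\e)$. The ordered monomials in the $e_{n,r}$ form a $\Z$-basis of $\WZ$, and $\gr\WZ=\cP$.
\end{proposition}

\begin{proof}
Expand a nonzero $X\in W_\ell$ in ordered monomials, and let $f\in\QQ\otimes\cP$ be its part of top degree. The part of $\phi_\e(X)$ in that degree is $\bar\phi(f)$, which is nonzero by Lemma \ref{lem:section}.

If $\phi_\e(X)\in\A_\e$, the same lemma gives $f\in\cP$. Subtracting the corresponding ordered monomials and using induction on the degree, we find that $X$ is an integer combination of ordered monomials. Conversely $\phi_\e(\WZ)\subset\A_\e$, since $\A_\e$ is a ring.
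\end{proof}

This proves Theorem \ref{thm:main}(2). Note that $\phi_\e\colon\WZ\to\A_\e$ and $\bar\phi$ remain injective modulo every prime.

\section{Trace of $\H_\ell$}\label{sec:Tr}

\subsection{Definitions and conventions}\label{sec:conv}
The trace of a linear category is $\bigoplus_X\End(X)$ modulo the span of all $fg-gf$. The trace of $\H_\ell$ is a ring under $[f][g]=[f\otimes g]$, and rotation is an anti-involution $*$ of it. Clearly $\Tr(\H_\ell^R)=R\otimes\Tr(\H_\ell)$.

Let $\sigma_n=T_1\cdots T_{n-1}$. For $n>0$ and $r\ge0$ put
$$h_{n,r}=[x_1^r\sigma_n],\qquad h_{-n,r}=h_{n,r}^*,\qquad h_{0,r}=[\tilde c_{r+\ell}].$$
For $n>0$ we also regard $h_{n,r}$ as an element of the ring $\Tr^+=\bigoplus_n\Tr(DH_n)$, which maps to $\Tr(\H_\ell)$. The following standard reduction (compare \cite{CLLS,RS}) needs no division.

\begin{lemma}\label{lem:span}
The ordered monomials in the $h_{n,r}$ span $\Tr(\H_\ell)$ over $\Z$. Those involving only $n>0$ span $\Tr^+$.
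\end{lemma}

\begin{proof}
Consider the class of a permutation with dots in $DH_n$, and work modulo terms with fewer dots. By \eqref{eq:hecke} and the trace relation, we may gather the dots of each cycle on one strand. We may then conjugate so that the cycles are juxtaposed copies of the $x_1^r\sigma_m$, in the required order. Induction on the number of dots proves the second assertion.

By \eqref{eq:inv}, a word in $\P$ and $\Q$ is a summand of the direct sum of some shorter words and one word $\P^m\Q^n$ of the same length. By Proposition \ref{prop:B}(4), $\End(\P^m\Q^n)$ is spanned by morphisms that factor through shorter words and by the $f\otimes g^*\otimes\Phi$ with $f\in DH_m$, $g\in DH_n$ and $\Phi\in Z(\H_\ell)$. The first assertion follows by induction on the length.
\end{proof}

\subsection{Trace of the degenerate affine Hecke algebra}
Put $\rho_i=(u-x_i)^{-1}$. The coefficients of $\prod_{i=1}^n(1-\rho_i)$ are central in $DH_n$. Multiplication by these products is a ring automorphism $\theta'$ of $\Tr^+[[u^{-1}]]$. Let $A_n\in\QQ[S_n]$ be the antisymmetrizing idempotent. Sorting permutations by cycle type gives
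$$\Gamma(z):=\sum_{n\ge0}(-z)^n[A_n]=\exp\Big(-\sum_{n\ge1}h_{n,0}z^n/n\Big).$$

\begin{lemma}\label{lem:hecke}
In $\QQ\otimes\Tr^+$ we have $[h_{1,1},h_{n,0}]=n\,h_{n+1,0}$ and
\begin{equation}\label{eq:hcomm}
1+\sum_{n>0,\ r\ge0}h_{n,r}z^nu^{-r-1}=\theta'(\Gamma(z))\,\Gamma(z)^{-1}.
\end{equation}
The algebra $\QQ\otimes\Tr^+$ is generated by the $h_{1,r}$.
\end{lemma}

\begin{proof}
Conjugation by $\sigma_{n+1}$ sends $\sigma_n\otimes1$ to $1\otimes\sigma_n$, and it sends $x_{n+1}$ to $x_1-\sum_{j=2}^{n+1}(1\,j)$. Each $(1\,j)(1\otimes\sigma_n)$ is an $(n+1)$-cycle. Hence $h_{n,0}h_{1,1}=h_{1,1}h_{n,0}-n\,h_{n+1,0}$.

By \eqref{eq:hecke} we have $T_i\rho_i-\rho_{i+1}T_i=\rho_i\rho_{i+1}$. Multiply this by $\Pi_i=\prod_{j<i}(1-\rho_j)$, which commutes with $T_i$, and then by $A_n$ on both sides. The result is $A_n\Pi_{i+1}\rho_{i+1}A_n=A_n\Pi_i\rho_iA_n$. Since $1-\Pi_{n+1}=\sum_i\Pi_i\rho_i$, we obtain
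$$\theta'[A_n]=[A_n]-n[\rho_1A_n].$$
Permutations fixing $1$ commute with $\rho_1$. So we may sort the terms of $A_n$ by the length $m$ of the cycle through $1$. There are $(n-1)!/(n-m)!$ such cycles, and therefore
$$n[\rho_1A_n]=\sum_{m=1}^n(-1)^{m-1}[\rho_1\sigma_m][A_{n-m}].$$
These two identities give \eqref{eq:hcomm}.

The subalgebra generated by the $h_{1,r}$ contains all $h_{n,0}$ and is stable under the coefficients of $\theta'$. By \eqref{eq:hcomm} it contains all $h_{n,r}$ with $n>0$.
\end{proof}

\subsection{The center as a Whittaker module}\label{sec:whit}
The trace acts on $Z(\H_\ell)$: the element $[f]\Phi$ is obtained by closing $f$ on the right around $\Phi$. Regard $\Phi$ as a polynomial function $\Phi(G)$ of a series $G=u^{-\ell}+\cdots$. Then $h_{0,r}$ acts by multiplication. Sliding $\Phi$ out of a circle by Proposition \ref{prop:B} gives
\begin{equation}\label{eq:act}
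\begin{aligned}
(h_{-1,r}\Phi)(G)&=[x^{-1}]\ x^r\,G(x)\,\Phi(G/\eta_x),\\
(h_{1,r}\Phi)(G)&=-[x^{-1}]\ x^r\,G(x)^{-1}\,\Phi(G\eta_x).
\end{aligned}
\end{equation}
Here $\Phi(G\eta_x^{\pm1})$ is a polynomial in $x$. When $G$ is rational, the coefficient of $x^{-1}$ is the sum of the residues at the finite poles.

Let $\mathbb K=\QQ(s_1,\dots,s_k)$, and let $V$ be the tensor product of $k$ copies of $\mathbb K[p_1,p_2,\dots]$. The ring $\A_\e$ acts faithfully on $V$, with $a_0^{(i)}=s_i$, and by transposed operators in the factors with $\e_i=-1$. By Proposition \ref{prop:sat}, $W_\ell$ acts faithfully too.

On the product of the Schur functions of $\lambda^1,\dots,\lambda^k$, the series $u^{-\ell}E_0$ acts by the rational function
$$G=\prod_i\Big((u-s_i)\prod_{\square\in\lambda^i}\eta_{s_i+c(\square)}\Big)^{-\e_i},$$
where $c(\square)$ is the content. The function in parentheses has simple zeros at the shifted contents of the addable boxes and simple poles at those of the removable boxes. In particular $G$ determines the $\lambda^i$. Denote the basis vector, multiplied by $\prod_i\e_i^{|\lambda^i|}$, by $|G\rangle$. Then
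\begin{equation}\label{eq:V}
e_{1,r}|G\rangle=\sum_{b\text{ pole of }G}b^r\,|G/\eta_b\rangle,\qquad e_{-1,r}|G\rangle=\sum_{b\text{ zero of }G}b^r\,|G\eta_b\rangle.
\end{equation}
Every element of $W_\ell$ has finitely many nonzero matrix entries in each row and column. So $W_\ell$ also acts on $\widehat V=\prod_G\mathbb K|G\rangle$.

\begin{lemma}\label{lem:whit}
There is a linear map $\iota\colon Z(\H_\ell^\QQ)\to\widehat V$ with $\iota\circ h_{n,r}=e_{n,r}\circ\iota$ for $|n|\le1$. No nonzero element of $W_\ell$ annihilates its image.
\end{lemma}

\begin{proof}
We first find scalars $\mu(G)\in\mathbb K^\times$ such that
$$\mu(G/\eta_b)=\mu(G)\operatorname{Res}_bG$$
for every pole $b$ of $G$. Any two ways of building a multipartition box by box differ by exchanges of consecutive steps. So it suffices to compare the two paths from $G$ to $G/\eta_b\eta_{b'}$, for distinct poles $b,b'$ of $G$. Both give the factor
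$$\operatorname{Res}_bG\cdot\operatorname{Res}_{b'}G\cdot\big(1-(b-b')^{-2}\big)^{-1}.$$
Thus $\mu$ exists. At a zero $b$ of $G$ we have $\operatorname{Res}_b(G\eta_b)=-G'(b)$, and hence $\mu(G\eta_b)=-\mu(G)\operatorname{Res}_bG^{-1}$.

Put $\iota(\Phi)=\sum_G\mu(G)\Phi(G)|G\rangle$. Comparing the coefficients of $|G\rangle$ by means of \eqref{eq:act} and \eqref{eq:V} proves the first assertion.

Polynomial functions with coefficients in $\mathbb K$ take arbitrary values on any finite set of distinct points $G$. Each row of the matrix of $X\in W_\ell$ is finite. So if $X$ annihilates the image of $\iota$, then it annihilates $V$, and $X=0$.
\end{proof}

\subsection{$\Tr(\H_\ell)$ as an algebra}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
By Lemmas \ref{lem:span} and \ref{lem:hecke}, the $h_{n,r}$ with $|n|\le1$ generate $\Tr(\H_\ell^\QQ)$. By Lemma \ref{lem:whit}, for each $h$ in this algebra there is a unique $\psi(h)\in W_\ell$ such that
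\begin{equation}\label{eq:psi}
\iota\circ h=\psi(h)\circ\iota.
\end{equation}
Uniqueness makes $\psi$ a homomorphism. It commutes with $*$, because it does so on the generators.

We have $(u-D)t(u-D)^{-1}=t\big(1-(u-D)^{-1}\big)$. So $\psi\theta'=\theta\psi$ on the $h_{1,r}$, and therefore on all of $\Tr^+$. Since $[tD,t^n]=nt^{n+1}$, Lemma \ref{lem:hecke} gives $\psi(h_{n,0})=w(t^n)$ for $n>0$. Thus $\psi(\Gamma)=\Lambda$. Comparing \eqref{eq:hcomm} with \eqref{eq:comm} and applying $*$, we get $\psi(h_{n,r})=e_{n,r}$ for all $n$ and $r$.

The ring homomorphism $\Tr(\H_\ell)\to W_\ell$ now carries the spanning family of Lemma \ref{lem:span} to the $\Z$-basis of $\WZ$ from Proposition \ref{prop:sat}. So it is an isomorphism onto $\WZ$. It remains only to tensor with $R$.
\end{proof}

From now on we identify $\Tr(\H_\ell)$ with $\WZ$. The automorphisms $\theta^{\pm1}$ preserve $\WZ[[u^{-1}]]$. On generators of positive rank this follows from $\psi\theta'=\theta\psi$. On those of negative rank it follows from $*\,\theta\,*=\theta^{-1}$. Those of rank zero are fixed.

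\subsection{The center in characteristic $p$}\label{sec:p}
Define series $E_\bullet^{[p]}$ in the same way as $E_\bullet$, but with $(1-zt)^p$ in place of $1-zt$ in $g_+$, and $t^p$ in place of $t$ in $g_0$. With $\bullet$ the sign of $n$, put
$$\zeta_{n,r}=\begin{cases}b_{n,r+1}&\text{if }(n,r)\in p\Z^2,\\[2pt] [z^{pn}u^{-p(r+1)}]\,E^{[p]}_\bullet&\text{otherwise.}\end{cases}$$
Let $\omega_{n,r}$ be the coefficient of $z^nu^{-r-1}$ in $\sum_\bullet dY_\bullet/Y_\bullet$. It equals $dy_{n,r}$ plus a combination of the $dy_{n',r'}$ with $r'<r$. So the $\omega_{n,r}$ form a basis of the module of differentials of $\cP$.

\begin{lemma}\label{lem:zeta}
The element $\zeta_{n,r}$ lies in $\WZ$ and is central modulo $p$. If $(n,r)\notin p\Z^2$, its symbol in $\cP/p\cP$ is $y_{n,r}^p$. Otherwise its symbol is $y_{n,r}$ plus a polynomial in variables of smaller degree, and the differential of the symbol is $\omega_{n,r}$.
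\end{lemma}

\begin{proof}
Let $(n,r)\in p\Z^2$. Integrality and centrality follow from Lemma \ref{lem:b} and Proposition \ref{prop:sat}. By \eqref{eq:log}, the symbol is $r+1$ times the coefficient of $z^nu^{-r-1}$ in $\sum_\bullet\log Y_\bullet$. Since $r+1\equiv1$, it has the stated properties.

Next, $E_0^{[p]}=\prod_{i=0}^{p-1}E_0(u+i)$ is integral, and its series of symbols is $Y_0^p$. With $v=u-x$ we have
$$\prod_{i=0}^{p-1}\eta_x(u+i)=\frac{(v-1)(v+p)}{v(v+p-1)}\equiv1\pmod p.$$
So $E_0^{[p]}$ slides through all strands modulo $p$, and it is central.

Finally, let $\tau$ be conjugation by $\Lambda(z)$. By \eqref{eq:phie}, it acts on free fields as the substitution $a^{(i)}_{-m}\mapsto a^{(i)}_{-m}+z^m$ for $m>0$. By Proposition \ref{prop:sat}, $\tau^{\pm1}$ preserves $\WZ[[z]]$ and fixes symbols, and $\tau^p\equiv1\pmod p$. Now
$$E_+^{[p]}=\theta(\Lambda^p)\Lambda^{-p}=E_+\,\tau(E_+)\cdots\tau^{p-1}(E_+)$$
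is integral, with series of symbols $Y_+^p$. Conjugation by it equals $\theta\tau^p\theta^{-1}\tau^{-p}$, which is the identity modulo $p$. Applying $*$ gives the same for $E_-^{[p]}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:center}]
The center commutes with field extension, so we work over $\mathbb F_p$. Let $f$ be the symbol of a central element, and write $df=\sum f_{n,r}\omega_{n,r}$. We claim that $f_{n,r}=0$ unless $(n,r)\in p\Z^2$.

Let $p\nmid j$. The element commutes with $w(t^{-j})$, so \eqref{eq:phie} and \eqref{eq:log} give
\begin{equation}\label{eq:casimir}
0=\partial_j\bar\phi(f)=\sum_{n,r}\bar\phi(f_{n,r})\,[z^{n-j}]q_r(z),\qquad q_0=\ell.
\end{equation}
The terms with $(n,r)\in p\Z^2$ vanish, since $q_r$ is then a series in $z^p$. Suppose that some other $f_{n,r}$ is nonzero. Among these pairs choose $(n_0,r_0)$ with $r_0$ maximal, and then with $n_0$ minimal.

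Choose $N$ so that $\bar\phi(f_{n_0,r_0})$ stays nonzero when all $a^{(i)}_m$ with $|m|>N$ are set to zero. Choose a very large $M$ such that $j=n_0-r_0M$ is prime to $p$. In \eqref{eq:casimir}, set to zero all variables with $|m|>N$ except $a^{(1)}_M$. Then $q_r$ has degree at most $rM$ in $z$, while $n-j=r_0M+n-n_0$. So only the term $(n_0,r_0)$ survives. Its second factor is $(a_M^{(1)})^{r_0}$ if $r_0>0$, and $\ell$ if $r_0=0$. This is a contradiction unless $r_0=0$ and $p\mid\ell$.

In that case we use the Poisson bracket of degree $-2$ induced by the commutator. The expression for $\partial_j\bar\phi(f)$ in \eqref{eq:casimir} is valid for any polynomial and any $j$. Applied to $y_{m,1}$, with $q_0=0$, it gives $\{y_{n,0},y_{m,1}\}=-n\,y_{m+n,0}$. We have $\omega_{n,0}=dy_{n,0}$, and the $\omega_{n,r}$ with $(n,r)\in p\Z^2$ are differentials of symbols of central elements. Hence
$$0=\{f,y_{m,1}\}=-\sum_{p\nmid n}n\,f_{n,0}\,y_{m+n,0}.$$
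For large $m$ the variables $y_{m+n,0}$ here occur in none of the coefficients. So these coefficients vanish, and the claim is proved.

Take as coordinates on $\cP/p\cP$ the symbols of the $\zeta_{n,r}$ with $(n,r)\in p\Z^2$ and the remaining $y_{n,r}$. The claim says that the partial derivatives of $f$ in the latter coordinates vanish. By Lemma \ref{lem:zeta}, $f$ is a polynomial in the symbols of the $\zeta_{n,r}$. Induction on the degree shows that the $\zeta_{n,r}$ generate the center. Their algebraic independence and the stated basis can be read off in $\cP/p\cP$.
\end{proof}

\subsection{The action of $\Tr(\H_\ell)$ on the center}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
If $h$ acts as zero over $\QQ$, then $\psi(h)=0$ by \eqref{eq:psi}, so $h=0$. Faithfulness follows over every $\QQ$-algebra. The trace and the center are free modules, so it also follows whenever $R$ embeds in $\QQ\otimes R$.

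Suppose instead that $pc=0$ for a prime $p$ and a nonzero $c\in R$. The element $h_{p,0}=\zeta_{p,0}$ commutes with all bubbles modulo $p$. So it acts modulo $p$ as multiplication by $\Phi=h_{p,0}\cdot1\in Z(\H_\ell)$. Then $c(h_{p,0}-[\Phi])$ acts as zero, and it is nonzero by part (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(4)]
Write $Z_d$ for the module. It is a polynomial ring, and its submodules are ideals. In characteristic $p$, the nonconstant central element $\zeta_{0,1}$ generates a nonzero proper submodule. Assume from now on that the characteristic is zero. Put $\gamma_b=(u-b+1)/(u-b)$, so that $\eta_b=\gamma_b/\gamma_{b+1}$.

Let $\ell=0$ and $d=\pm N$ with $N\in\Z_{\ge0}$. Consider the functions $G=(\gamma_{b_1}\cdots\gamma_{b_N})^{\pm1}$ with the $b_i$ distinct modulo $\Z$. Their zeros and poles are simple. The family is stable under dividing by $\eta_b$ at a pole $b$ and under multiplying by $\eta_b$ at a zero $b$. By \eqref{eq:act}, its vanishing ideal is a submodule. This ideal is proper, and it is nonzero because the family has only $N$ parameters.

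In the remaining cases, let $I$ be a proper submodule. Choose an algebraically closed extension of $R$ over which the zero set $\mathcal V$ of $I$ is nonempty. For $G\in\mathcal V$ and $\Phi\in I$, formula \eqref{eq:act} says that $G(x)\Phi(G/\eta_x)$ and $G(x)^{-1}\Phi(G\eta_x)$ are polynomials in $x$. This has two consequences for $G\in\mathcal V$.
\begin{enumerate}
\item[(a)] If $G$ is not rational, then $G/\eta_b\in\mathcal V$ for all $b$.
\item[(b)] If $G$ is rational, then $G/\eta_b\in\mathcal V$ for each pole $b$, and $G\eta_b\in\mathcal V$ for each zero $b$.
\end{enumerate}

We claim that for each $N$ there are a series $G_N$ and a sign such that $G_N(\gamma_{b_1}\cdots\gamma_{b_N})^{\pm1}\in\mathcal V$ for all $b_1,\dots,b_N$. The coefficient of $u^{-r-1}$ in $\log\gamma_b$ is monic of degree $r$ in $b$. So $h_{0,1},\dots,h_{0,N}$ are algebraically independent on such a family, and the claim implies $I=0$.

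Take $G\in\mathcal V$. If $G$ is not rational, then (a) gives $G\gamma_0^{-1}\gamma_b\in\mathcal V$ for all integers $b\ge0$, hence for all $b$. Iterating proves the claim.

Let $G$ be rational. If every coset of $\Z$ contained as many zeros as poles, then $G$ would be a product of factors $\gamma_b^{\pm1}$. This would force $\ell=0$ and $d\in\Z$. Since (b) is symmetric under $G\mapsto G^{-1}$, we may assume that some coset $s+\Z$ contains more poles than zeros.

Let $m_j$ be the number of poles minus the number of zeros in $s+j+\Z_{\ge0}$. It is zero for $j\gg0$ and a positive constant for $j\ll0$. If $j$ is the last index with $m_j>0$, then $s+j$ is a pole, and dividing by $\eta_{s+j}$ moves one unit from $m_j$ to $m_{j+1}$. Repeat this step. Only finitely many steps can land on a negative entry. So eventually a single unit travels to the right while all the other entries stay fixed.

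Thus there is a $G_1$ with $G_1\gamma_b\in\mathcal V$ for infinitely many $b$, hence for all $b$. The function $G_1$ has the same excess of poles in $s+\Z$ as $G$, and $G_1/G$ depends only on the sequence $(m_j)$. Apply the same procedure to $G_1\gamma_{b_1}$ with $b_1\notin s+\Z$, and continue. This proves the claim for all $b_i\notin s+\Z$, and then for all $b_i$ by density.
\end{proof}

\begin{remark}
For Khovanov's category take $k=1$ and $s_1=0$. The substitution of Lemma \ref{lem:section} sends $a_0$ to $y_{0,0}$, so the proof of part (3) also applies modulo $h_{0,0}$. Here the residues of $G$ are the Plancherel transition probabilities (see \cite{KLM}). So we may take $\mu(\lambda)=\dim\lambda/|\lambda|!$, and $\iota(1)=e^{p_1}$. Over $\QQ$ the center is therefore $e^{p_1}\QQ[p_1,p_2,\dots]$, the twist of the level one module $\mathcal V_{1,0}$ by the automorphism $\exp(-\operatorname{ad}w(t))$. The identification with $\mathcal V_{1,0}$ in \cite{CLLS} should be read with this twist, since $c_0$ is diagonalizable on $\mathcal V_{1,0}$ and has no eigenvector in the center.
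\end{remark}

\section{Frobenius algebras}\label{sec:frob}

\subsection{The algebra $W_\ell(F)$}
Let $F$ be as in Theorem \ref{thm:frob}, with trace form $\tr$. Put $\Omega=\sum b\otimes b^\vee$, the sum being over dual bases. The module $\bar F=F/[F,F]$ carries a cocommutative coproduct with counit $\tr$, and a bilinear form:
$$f\mapsto\sum_b fb\otimes b^\vee,\qquad\langle f,g\rangle=\sum_b\tr(fbgb^\vee).$$
So $\Hom_R(\bar F,K)$ is a ring under convolution for every $R$-algebra $K$. If $K$ is commutative, then $\xi\mapsto\tr(\xi\,\cdot)$ identifies the center of $K\otimes F$ with this ring.

Define $\cS_\e(F)$ like $\cS_\e$, with generators $a_n^{(i)}(f)$ that are linear in $f\in\bar F$. An element has one \emph{component} for each monomial in the $a_n^{(i)}$, lying in the corresponding tensor product of symmetric powers of $\bar F$. Formula \eqref{eq:wick} is a sum over all ways of contracting some factors $a_{-n}$ of $X$ with factors $a_n$ of $Y$. Define $\A_\e(F)$ by the same rule, with $a_{-n}(f)$ and $a_n(g)$ contracting to $n\langle f,g\rangle$.

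Read the recursion \eqref{eq:rec} and the product in \eqref{eq:phie} in the convolution ring. They define series $E_\bullet$ whose coefficients are linear maps $e_{n,r}\colon\bar F\to\A_\e(F)$. Let $W_\ell(F)$ be the subalgebra generated by their images, filtered by degree.

\begin{lemma}\label{lem:Fsymbol}
The parts of degree $r+1$ of the $e_{n,r}(f)$ define an injective homomorphism $\Sym_R(\bigoplus_{n,r}\bar F)\to\cS_\e(F)$.
\end{lemma}

\begin{proof}
These parts are given by the series $\bar\phi(y_{n,r})$, evaluated in $\Hom_R(\bar F,\cS_\e(F))$. Let $K$ be the symmetric algebra on the summands with $|n|\le N$ and $r<N$. The inclusions of these summands are elements $y_{n,r}$ of the commutative ring $\Hom_R(\bar F,K)$. Evaluate the coefficients of $\alpha(z)$ from Lemma \ref{lem:section} at them. The resulting maps $\bar F\to K$ define a homomorphism $\cS_\e(F)\to K$, which is a left inverse on $K$.
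\end{proof}

\subsection{Universal identities}
A \emph{universal map} is a formal $\Z$-linear combination of composites of tensor products of the multiplication, the unit, $\tr$, $\Omega$ and permutations of factors. It is one expression which can be evaluated for every pair $(R,F)$. Call $F$ \emph{split} if $R=\QQ$ and $F=\prod_j\End(V_j)$, with $\tr=\sum_j\lambda_j\tr_{V_j}$ for some $\lambda_j\in\QQ^\times$.

\begin{lemma}\label{lem:transfer}
Let $U\colon F^{\otimes m}\to F^{\otimes n}$ be universal, and let $H$ be a subgroup of $S_n$. If the induced map to the coinvariants $(\bar F^{\otimes n})_H$ vanishes for all split $F$, then it vanishes for all $(R,F)$.
\end{lemma}

\begin{proof}
An element of $\bar F^{\otimes n}$ is determined by its pairings with central elements $\xi_1,\dots,\xi_n$ of $K\otimes F$, for $K$ commutative. To see this, take $K=\Sym(\bar F^{\oplus n})$.

Evaluate one composite on $f_1,\dots,f_m$ and pair it with the $\xi_i$. By the correspondence between symmetric Frobenius algebras and open topological field theories \cite{LP}, the result depends only on the oriented surface, with labelled boundary intervals, obtained by thickening the graph of the composite. It is a product over the connected components.

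Consider a component of genus $g$ with $c$ boundary circles. Let $w_1,\dots,w_c$ be the cyclic words in the $f_i$ on these circles, some possibly empty, and let $J$ index the $\xi_i$ on the component. The $\xi_i$ are central, so the component contributes
$$\tr\Big(\prod_{i\in J}\xi_i\cdot\kappa^g\,w_1\nu(w_2)\cdots\nu(w_c)\Big),$$
where $\nu(f)=\sum_b bfb^\vee$ and $\kappa=\sum_{a,b}aba^\vee b^\vee$. Call $(g,\{w_1,\dots,w_c\},J)$ the type of the component. The type of the composite is the multiset of the types of its components. We have shown that composites of equal type give the same map to $\bar F^{\otimes n}$, for all $(R,F)$. The group $S_n$ permutes the types.

For split $F$ the contribution of a component is
$$\sum_j\lambda_j^{2-2g-c}\prod_{i\in J}\xi_i|_{V_j}\prod_{l=1}^c\tr_{V_j}(w_l).$$
With a single matrix block, the functions belonging to distinct connected types are linearly independent. Indeed, distinct multilinear products of traces are independent for large matrices, the power of $\dim V_j$ counts the empty words, and the power of $\lambda_j$ then determines $g$. Taking products of algebras adds the values. So the values of any finite list of connected types form an additive semigroup which spans the ambient $\QQ$-vector space, and such a semigroup is Zariski dense. Hence connected types are algebraically independent on split algebras, and all types are linearly independent.

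By hypothesis $\sum_{h\in H}hU$ induces the zero map to $\bar F^{\otimes n}$ for split $F$. So the coefficients of $U$ add up to zero on each $H$-orbit of types. Therefore $U$ vanishes in the coinvariants for every $(R,F)$.
\end{proof}

\subsection{Trace of $\H_\ell(F)$}
Let $\H_\ell(F)$ be the category $\mathcal{H}eis_{F,-\ell}$ of \cite[Definition 1.1]{S}, which is defined over any commutative ring. It has additional generators, called tokens, forming a homomorphism $F\to\End(\P)$. Tokens commute with dots and slide through crossings. In \eqref{eq:hecke} the term $1$ is replaced by $\Omega$, and in \eqref{eq:inv} the cups or caps also carry a basis of $F$. We use the equivalent presentation with both pairs of cups and caps \cite[Theorem 1.2]{S}, and its consequences \cite[Theorem 1.3]{S}.

Define $h_{n,r}(f)$ by adding the token $f$ next to the dots of $h_{n,r}$. It depends only on the class of $f$ in $\bar F$. For an actual curve, carry a token once around it. The bubbles with a negative number of dots are convolution polynomials in actual bubbles. For an ordered monomial $\mathbf m$ with $j$ factors, we obtain linear maps $h_{\mathbf m}$ and $e_{\mathbf m}$ on $\bar F^{\otimes j}$.

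A \emph{marked diagram} $\Delta$ is a diagram of an endomorphism whose $m$ tokens are left unspecified. We write $\Delta(\mathbf f)$ for its value at $\mathbf f\in F^{\otimes m}$.

\begin{lemma}\label{lem:uniform}
For each marked diagram $\Delta$ there are finitely many universal maps $U_{\Delta,\mathbf m}$ such that, for all $(R,F)$,
$$[\Delta(\mathbf f)]=\sum_{\mathbf m}h_{\mathbf m}(U_{\Delta,\mathbf m}\mathbf f)\quad\text{in }\Tr(\H_\ell(F)).$$
\end{lemma}

\begin{proof}
Since $F$ is symmetric, every relation in \cite[Definition 1.1, Theorems 1.2 and 1.3]{S} is an identity between marked diagrams whose tokens are filled in by universal maps. The same is true of the trace relation, and this form is preserved by substitution. So it suffices to reduce $\Delta$ by relations that are chosen without looking at the values of the tokens.

The cited relations give isotopy invariance, let tokens move freely along strands, move bubbles across strands, and express clockwise bubbles by counterclockwise ones. Modulo diagrams with fewer crossings, they let dots pass through crossings, kill curls, and give the second and third Reidemeister moves in all orientations. The usual induction on the number of crossings then rewrites $\Delta$ in terms of reduced diagrams, with dots and one token on each strand and with counterclockwise bubbles on the right.

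Now follow the proof of Lemma \ref{lem:span}. The identity of $\Q\P$ is rewritten by the double crossing relation, and the tokens of each cycle are gathered together with its dots. No choice made here depends on the tokens.
\end{proof}

\begin{lemma}\label{lem:split}
If $F$ is split, there is an algebra homomorphism $\Tr(\H_\ell(F))\to\A_\e(F)$ with $h_{n,r}(f)\mapsto e_{n,r}(f)$.
\end{lemma}

\begin{proof}
Take one copy of $\H_\ell^\QQ$, with objects $\P_j$ and $\Q_j$, for each block of $F$. We define a monoidal functor to the additive envelope of their tensor product (compare \cite{G}). On objects,
$$\P\mapsto\bigoplus_jV_j\otimes\P_j,\qquad\Q\mapsto\bigoplus_jV_j^*\otimes\Q_j.$$
Tokens act on the $V_j$, and the dot acts as $\lambda_j^{-1}x$. The crossing flips the vector spaces. It acts as $T$ on $\P_j\P_j$, and as the canonical identification $\P_i\P_j=\P_j\P_i$ for $i\ne j$. Cups and caps go to the standard ones, except that the cap $\Q\P\to\id$ is scaled by $\lambda_j^\ell$ and the cup $\id\to\P\Q$ by $\lambda_j^{-\ell}$.

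The element $\Omega$ acts on $V_i\otimes V_j$ as $\delta_{ij}\lambda_j^{-1}$ times the flip. Bubbles go to
$$\tilde c_r(f)\mapsto\sum_j\lambda_j^{\ell-r}\tr_{V_j}(f)\,\tilde c_r,\qquad c_r(f)\mapsto\sum_j\lambda_j^{-\ell-r}\tr_{V_j}(f)\,c_r,$$
with the $j$th term in the $j$th copy. So the powers of $\lambda_j$ cancel in the relations of \cite[Theorem 1.2]{S}, and these reduce to the relations of $\H_\ell^\QQ$.

Let $\pi_j\in\End(V_j)$ be an idempotent of rank one. The $\pi_j$ form a basis of $\bar F$. On traces, the functor sends $h_{n,r}(\pi_j)$ to $\lambda_j^{-r}h_{n,r}$ in the $j$th copy.

On the other side $\langle\pi_i,\pi_j\rangle=\delta_{ij}$. So the generators with arguments $\pi_j$ give commuting copies of $\A_\e$, one for each $j$. The coproduct of $\pi_j$ is $\lambda_j^{-1}\pi_j\otimes\pi_j$, so $X\mapsto\lambda_j^{-1}X(\pi_j)$ is a homomorphism on the convolution ring. Applying it to \eqref{eq:rec} shows that $e_{n,r}(\pi_j)=\lambda_j^{-r}\phi_\e(e_{n,r})$ in the $j$th copy. The lemma now follows from Theorem \ref{thm:main}(1).
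\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frob}]
Fix maps $U_{\Delta,\mathbf m}$ as in Lemma \ref{lem:uniform}, and put
$$\psi_F(\Delta(\mathbf f))=\sum_{\mathbf m}e_{\mathbf m}(U_{\Delta,\mathbf m}\mathbf f).$$
We must check that $\psi_F$ kills the defining relations and the trace relation, that it is multiplicative, and that it sends $h_{n,r}(f)$ to $e_{n,r}(f)$.

Each component of $e_{\mathbf m}$ is built from finitely many coproducts and contractions. So it is a universal map followed by the projection to a product of symmetric powers of $\bar F$. Component by component, each of the three assertions is therefore a vanishing statement of the kind treated in Lemma \ref{lem:transfer}. They hold for split $F$, where $\psi_F$ agrees with the homomorphism of Lemma \ref{lem:split}. Hence they hold for all $(R,F)$, and $\psi_F$ is a homomorphism onto $W_\ell(F)$.

Write an element of the trace as $\sum_{\mathbf m}h_{\mathbf m}(\mathbf f_{\mathbf m})$. Bubbles commute with each other. Exchanging two cycles of the same orientation is a conjugation, up to terms with fewer dots. So if some $\mathbf f_{\mathbf m}$ has zero image in $\Sym_R(\bigoplus_{n,r}\bar F)$, its term can be rewritten using ordered monomials with fewer dots. We do this in order of decreasing number of dots. Afterwards every nonzero $\mathbf f_{\mathbf m}$ has nonzero image in the symmetric algebra.

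If the element is nonzero, then by Lemma \ref{lem:Fsymbol} the remaining terms of highest degree give the symbol of its image, and this symbol is nonzero. So $\psi_F$ is injective, and the map of Lemma \ref{lem:Fsymbol} is an isomorphism onto $\gr W_\ell(F)$.
\end{proof}

\end{document}
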